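\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OR}{\mathcal{OR}}
\newcommand{\ozz}{\mathcal{P}_{(100)\text{-}\mathbf{FREE}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\title{Testing Disjunctions of Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much harder does a property become to test when it is closed under
disjunction? Chen, Sudan and Xie tested disjunctions of linear functions
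over $\F_2$ with $O(1/\eps^2)$ queries, and asked what happens for
polynomials of higher degree. We show that the linear case has query
complexity $\Theta(1/\eps)$, and that for every fixed $d\ge2$,
disjunctions of arbitrarily many polynomials of degree at most $d$ have
query complexity
\[
\frac1\eps\Big(\log\frac1\eps\Big)^{2^{\Theta(d)}}.
\]
Our testers are non-adaptive and have one-sided error, while the lower
bounds hold for adaptive testers with two-sided error. As an application,
we obtain an affine-invariant, subspace-hereditary property for which
canonical testers are super-polynomially worse than general ones.
\end{abstract}

\section{Introduction}

A property tester looks at a few values of a function and decides whether
the function has a given property or must be changed on at least an $\eps$
fraction of its domain to acquire it. In the latter case the function is
called \emph{$\eps$-far} from the property. The subject began with the
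linearity test of Blum, Luby and Rubinfeld~\cite{BLR} and took its general
form in~\cite{RS,GGR}.

For functions on $\F_2^n$, the qualitative theory is now well developed.
Following~\cite{BCSX,BGS,BFHHL}, Tidor and Zhao~\cite{TZ} proved that every
linear-invariant property inherited by subspaces can be tested with a
number of queries independent of $n$. These proofs use regularity lemmas
and give very weak dependence on $\eps$. Sharp bounds are known mainly for
properties closed under addition. For instance, polynomials of degree at
most $d$ can be tested with $O(2^d+1/\eps)$ queries~\cite{AKKLR,BKSSZ}.

\subsection{Motivation for disjunctions}

Chen, Sudan and Xie~\cite{CSX} proposed to study how simple operations on
properties affect query complexity. Their main theorem concerns
disjunctions of linear functions. This property had a one-sided tester of
tower-type complexity~\cite{BCSX} and a two-sided tester of polynomial
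complexity implicit in~\cite{GOSSW}, and they gave a one-sided tester with
$O(1/\eps^2)$ queries. They asked whether this blowup over linearity
testing is necessary, and singled out disjunctions of low-degree
polynomials as the next case to understand.

Write $\OR_d$ for the class of functions $P_1\vee\dots\vee P_t$ on
$\F_2^n$, where the $P_i$ have degree at most $d$ and $t$ is unrestricted.
Testing $\OR_d$ means testing whether a set is an algebraic variety cut out
in degree $d$. For $d=1$ these sets are affine subspaces. Goldreich and
Ron~\cite{GR} tested linear and affine subspaces with one-sided error and
$\tilde O(1/\eps)$ queries, and Bshouty~\cite{Bsh} obtained the same bound
over all finite fields. For $d\ge2$, testability follows from~\cite{TZ},
but we know of no earlier bound polynomial in $1/\eps$, even for $d=2$.

\subsection{Our results}

\paragraph{Disjunction of linear functions}
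In Theorem~\ref{thm:linear} we remove the remaining logarithmic loss. The
query complexity is $\Theta(1/\eps)$, so disjunction causes no blowup for
linear functions.

\paragraph{Disjunction of low-degree polynomials}
Let $Q_d(\eps)$ be the query complexity of $\OR_d$, in the worst case over
$n$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that for each fixed
$d\ge2$ and all small $\eps$,
\[
\Omega_d\Big(\frac{\log^{a(d)}(1/\eps)}{\eps}\Big)\le Q_d(\eps)\le
O_d\Big(\frac{\log^{b(d)}(1/\eps)}{\eps}\Big),
\]
where
\[
a(d)=\max\{1,\,2^{\lfloor(d-10)/8\rfloor}\},\qquad b(d)=d\,(2^{d-1}+1).
\]
Thus the blowup is polylogarithmic in every degree, it is unbounded as soon
as $d\ge2$, and the power of the logarithm grows exponentially with $d$. In
particular, the natural guess $\eps^{-1}\log^{O(d)}(1/\eps)$ is false. We
do not determine the exact power for any individual $d\ge2$.

\paragraph{Canonical testers}
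A canonical tester reads the input on an entire random subspace and accepts
iff the restriction has the property. Bhattacharyya, Grigorescu,
Raghavendra and Shapira~\cite[Question~5]{BGRS} asked whether, for
subspace-hereditary properties, a tester with $q$ queries can always be
replaced by a canonical one with $\mathrm{poly}(q)$ queries.
Corollary~\ref{cor:canonical} gives a negative answer: $\OR_{18}$ is
testable with $\tilde O(1/\eps)$ queries, but a canonical tester needs
$2^{\Omega(\log^2(1/\eps))}$.

\subsection{Techniques}

The upper bound rests on a restriction theorem. After deleting a small part
of a set $S$, every degree-$d$ equation that $S$ satisfies on a typical
affine subspace of polylogarithmic dimension is the restriction of an
equation that $S$ satisfies globally. We prove this by induction on $d$,
following the spurious equations through a chain of hyperplane sections.
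The hyperplane step is the one used in Hirschowitz's Horace
method~\cite{Hir}, and the recursion resembles those bounding
Castelnuovo--Mumford regularity~\cite{Mum,CS}. The step that eliminates
spurious equations uses the Reed--Muller test of~\cite{BKSSZ}. The
resulting subspace is too large to read, so the tester samples from it
sparsely. Testers of this form were used against online erasures by Minzer
and Zheng~\cite{MZ} and by Kelman, Meir and Zheng~\cite{KMZ}.

For the lower bound, we show that if a set of density $\mu$ is far from
every variety but looks like one in dimension $M$, then testing requires
$\Omega(M/\mu)$ queries. To make $M$ large we construct a system of few
polynomial equations that has a low-degree refutation on typical subspaces
but none on the whole space. The system squares its number of variables
repeatedly, in the spirit of Mayr and Meyer~\cite{MM} and of the
amplification of the weak pigeonhole principle in~\cite{PWW}. Its hardness
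comes from Razborov's degree bound~\cite{Raz}, through the known reduction
from pigeonhole principles to rank principles~\cite{GGPS}. A different
iteration of the rank principle is studied in~\cite{GGRT}.

\section{Preliminaries}

Throughout, $V=\F_2^n$, logarithms are to base $2$, and $\mu(S)$ is the
density of a set $S$ in its ambient space. An \emph{$m$-flat} is an affine
subspace of dimension $m$. Random flats, linear maps and affine maps are
always uniform. A random affine map sends affinely independent points to
independent uniform points.

Let $\Poly_d(A)$ be the space of functions of degree at most $d$ on a flat
$A$; constant terms are allowed. We write polynomials in multilinear form.
On an $m$-flat this space has dimension at most $(m+1)^d$, and each of its
nonzero elements is nonzero on at least a $2^{-d}$ fraction of the points.

The \emph{closure} $\cl_d(S)$ is the set of common zeros of all polynomials
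of degree at most $d$ that vanish on $S$ (see~\cite{NW}). We call $S$ a
\emph{$d$-variety} if $\cl_d(S)=S$. Thus $f\in\OR_d$ iff $f^{-1}(0)$ is a
$d$-variety. The class $\OR_d$ is closed under composition with affine
maps. Adding dummy variables to $f$ does not change its distance to
$\OR_d$, as one sees by fixing them in the best way.

As in~\cite{CSX}, $\ozz$ is the class of functions for which no $x,y$
satisfy $f(x)=f(y)=0$ and $f(x+y)=1$. Equivalently, $f^{-1}(0)$ is a linear
subspace or is empty, so $f$ is a disjunction of linear functions or the
constant $1$.

\begin{defn}[Tester]
A \emph{tester} with distance parameter $\eps$ is a randomized oracle
algorithm that accepts each function with the property, and rejects each
function $\eps$-far from it, with probability at least $2/3$. It is
\emph{one-sided} if it always accepts functions with the property, and
\emph{non-adaptive} if it chooses all its queries in advance.
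\end{defn}

We use two standard facts, proved in Appendix~\ref{app:standard}.

\begin{prop}\label{prop:sampling}
Let $\mathcal R\subseteq V^s$ have density $p>0$, and let $L:\F_2^t\to V$
be a random linear map. Let $\theta$ be the fraction of
$(w_1,\dots,w_s)\in(\F_2^t)^s$ with $(Lw_1,\dots,Lw_s)\in\mathcal R$. Then
$\Pr[\theta<p/2]\le4\cdot2^{2s-t}/p^2$.
\end{prop}

\begin{prop}[after \cite{BKSSZ}]\label{prop:flat}
There is an absolute constant $c\in(0,1/8]$ with the following property. If
$s\ge d+1$ and $\dist(F,\Poly_d(V))\ge2^{-s}$, then for a random affine map
$\varphi:\F_2^s\to V$ we have $\Pr[\deg(F\circ\varphi)>d]\ge c$.
\end{prop}

\section{Basic theory of restrictions}

In this section we compare the equations of a set with the equations of its
intersection with a random flat.

\subsection{Cores}

\begin{defn}
A set $S\subseteq V$ is \emph{$(d,k)$-robust} if each $P\in\Poly_d(V)$
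either vanishes on $S$ or satisfies $\mu(\{x\in S:P(x)=1\})\ge2^{-k}$.

A tuple $y\in V^k$ \emph{certifies} a point $z$ in $S$ if every polynomial
in $\Poly_d(\F_2^k)$ that vanishes on $\{t\ne0:z+\sum_it_iy_i\in S\}$ also
vanishes at $0$. The set $S$ is a \emph{$(d,k)$-core} if each $z\in S$ is
certified in $S$ by at least half of all $y\in V^k$.
\end{defn}

A $(d,k)$-core is $(d,k+1)$-robust. Indeed, suppose $P(z)=1$ with $z\in S$.
For at least half of all $y$, one of the points $z+\sum_it_iy_i$ with
$t\ne0$ lies in $S\cap P^{-1}(1)$. There are fewer than $2^k$ such points,
and each is uniformly distributed.

\begin{prop}\label{prop:core}
Every $S\subseteq V$ contains a $(d,k)$-core $S'$ with
$\mu(S\setminus S')\le2(k+1)^d2^{-k}$.
\end{prop}

The proof is in Appendix~\ref{app:core}.

\subsection{Hyperplanes}

Fix $S\subseteq V$. For a flat $A$, put
\[
I_d(A)=\{P\in\Poly_d(A):P\text{ vanishes on }S\cap A\},\qquad
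J_d(A)=\{P|_A:P\in I_d(V)\}.
\]
The quotient $\Delta_d(A)=I_d(A)/J_d(A)$ records the spurious equations on
$A$. Let $\delta_d(A)$ be its dimension. We call $A$ \emph{$d$-faithful} if
$\delta_i(A)=0$ for all $0\le i\le d$. For $B\subseteq A$, restriction
induces a linear map $\Delta_d(A)\to\Delta_d(B)$.

\begin{lemma}\label{lem:horace}
Let $d\ge1$, let $H$ be a hyperplane of a flat $A$, and let
$H'=A\setminus H$. The kernel of $\Delta_d(A)\to\Delta_d(H)$ has dimension
at most $\delta_{d-1}(H')$.
\end{lemma}

\begin{proof}
Let $\lambda$ be an affine function on $V$ that is $0$ on $H$ and $1$ on
$H'$. Each class in the kernel has a representative that vanishes on $H$.
The elements of $I_d(A)$ vanishing on $H$ are exactly the extensions by
zero of the elements of $I_{d-1}(H')$. If $Q\in I_{d-1}(V)$, the extension
by zero of $Q|_{H'}$ is $(\lambda Q)|_A\in J_d(A)$. Hence the kernel is a
quotient of $\Delta_{d-1}(H')$.
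\end{proof}

\subsection{Extension}

The next lemma says that a spurious equation is unlikely to survive when
the flat is enlarged. Let $d\ge1$, and set $s=k+d+2$ and $\beta=c2^{-s-2}$,
with $c$ as in Proposition~\ref{prop:flat}. Call a flat \emph{typical} if
it is $(d-1)$-faithful and at most a $\beta$ fraction of its translates are
not.

\begin{lemma}\label{lem:extension}
Let $S$ be $(d,k)$-robust, let $B$ be typical, and let
$P\in I_d(B)\setminus J_d(B)$. For at least a $c/2$ fraction of
$(v_0,\dots,v_s)\in V^{s+1}$, the polynomial $P$ has no extension in
$I_d(B+\spn(v_0,\dots,v_s))$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(b,y)$ on $V$ in which $B=\{y=0\}$. Write $B_y$
for the translates of $B$, which we call fibers, and regard functions on a
fiber as functions of $b$. Let $\tau$ be the homogeneous part of degree $d$
of $P$, which may be zero.

For $0\le i<d$, let $T_i$ be the space of homogeneous degree-$i$ parts of
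the polynomials $Q(b,0)$ with $Q\in I_i(V)$. Choose a complement $U_i$ of
$T_i$ in the space of homogeneous multilinear forms of degree $i$ in $b$,
and let $U=\bigoplus_{i<d}U_i$. We first show:
\begin{itemize}
\item[{\bf(1)}] If $B_y$ is $(d-1)$-faithful, then $U\cap I_{d-1}(B_y)=\{0\}$.
\item[{\bf(2)}] If $R\in\Poly_d(V)$ and $R|_B=P$, then there is
$R'\in R+I_d(V)$ with $R'(\cdot,y)\in\tau+U$ for every $y$.
\end{itemize}

\paragraph{Proof of (1).}
A nonzero element of the intersection, of degree $i$, equals $Q(\cdot,y)$
for some $Q\in I_i(V)$. Its degree-$i$ part is also that of $Q(\cdot,0)$,
and so lies in $T_i\cap U_i=\{0\}$. This is a contradiction.

\paragraph{Proof of (2).}
The part of $R$ of degree $d$ in $b$ is $\tau$. Process $i=d-1,\dots,0$ in
turn. The part of the current polynomial of degree exactly $i$ in $b$ has
the form $\sum_{|\alpha|\le d-i}y^\alpha h_\alpha(b)$. Choose
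$Q_\alpha\in I_i(V)$ whose part of degree $i$ in $b$ is the $T_i$-component
of $h_\alpha$, and subtract $\sum_\alpha y^\alpha Q_\alpha\in I_d(V)$. This
moves every $h_\alpha$ into $U_i$ and does not affect higher degrees
in~$b$.

\medskip
Call a fiber $B_y$ \emph{regular} if it is $(d-1)$-faithful and $I_d(B_y)$
contains an element of $\tau+U$. By (1), this element is unique. Define
$F:V\to\F_2$ to be this element on each regular fiber, and zero on all
other fibers. Then $F$ vanishes on $S$ and has degree at most $d$ on each
fiber.

Suppose the lemma fails, and let $A=B+\spn(v_0,\dots,v_s)$ for random
$v_i$. Apart from $B$, the flat $A$ is covered by fewer than $2^{s+1}$
uniformly distributed fibers. So with probability greater than
$1-c/2-2^{s+1}\beta=1-c$, the polynomial $P$ has an extension in $I_d(A)$
and all fibers in $A$ are $(d-1)$-faithful. In that event, extend it
further to some $R\in\Poly_d(V)$ and apply (2). Since $R'|_A\in I_d(A)$,
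all fibers in $A$ are regular and $F|_A=R'|_A$ has degree at most $d$.

The map $t\mapsto v_0+\sum_{i=1}^st_iv_i$ is a random affine map with image
in $A$. By Proposition~\ref{prop:flat}, some $G\in\Poly_d(V)$ satisfies
$\dist(F,G)<2^{-s}$. As $F$ vanishes on $S$, robustness forces
$G\in I_d(V)$. Two distinct polynomials of degree at most $d$ on a fiber
differ on at least a $2^{-d}$ fraction of it, so $F$ and $G$ disagree on
less than a $2^{d-s}\le1/4$ fraction of the fibers. More than a $1-c$
fraction of the fibers are regular, because the fiber through $v_0$ is
uniform. Hence $F$ and $G$ agree on a regular fiber, and the degree-$d$
part of $G(b,0)$ is $\tau$. It follows that
$P-G|_B\in I_{d-1}(B)=J_{d-1}(B)$. This gives $P\in J_d(B)$, a
contradiction.
\end{proof}

\subsection{Random flats}

Put $r_0=0$, $e_0=1$, and $r_d=e_d=2^{d-1}$ for $d\ge1$. Note that
$r_d=e_d=r_{d-1}+e_{d-1}$ for $d\ge1$.

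\begin{theorem}[Restriction theorem]\label{thm:restriction}
For each $d\ge0$ there is an integer $C_d$ such that the following holds.
Let $k\ge1$ be an integer, let $S\subseteq V$ be $(d,k)$-robust, and let
$A$ be a random $m$-flat, where $0\le m\le n$. Then:
\begin{itemize}
\item[(a)] $\Pr[\delta_d(A)>C_dk^{r_d}]\le2^{-k}$.
\item[(b)] If $m\ge C_dk^{e_d}$, then $A$ is $d$-faithful with probability
at least $1-2^{-k}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $d=0$ we have $\delta_0(A)\le1$, with equality only if $S$ is nonempty
and misses $A$. A nonempty $S$ has density at least $2^{-k}$, so by
Chebyshev's inequality it misses $A$ with probability at most $2^{k-m}$.
Take $C_0=2$.

Now let $d\ge1$. The set $S$ is $(d-1,k')$-robust for every $k'\ge k$, so
the induction hypothesis applies with each such $k'$. Let $p(i)$ be the
probability that a random $i$-flat is not $(d-1)$-faithful. For $k_1\ge k$,
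part (b) gives
\[
\sum_{i\ge C_{d-1}k_1^{e_{d-1}}}p(i)\le
\sum_{k'\ge k_1}C_{d-1}(k'+1)^{e_{d-1}}2^{-k'}=O_d(2^{-k_1/2}).
\]
Put $\gamma=\beta2^{-k-3}$. Taking a suitable $k_1=O_d(k)$, we obtain a
positive integer $m_1=O_d(k^{e_{d-1}})$ with
$\sum_{i\ge m_1}p(i)\le\gamma$.

\paragraph{Proof of (a).}
Let $A_0\subset A_1\subset\dots\subset A_n=V$ be a random complete flag of
flats. Both $A_i$ and $A_i'=A_{i+1}\setminus A_i$ are uniformly distributed
$i$-flats. Set $k'=k+3+\lceil\log m_1\rceil=O_d(k)$. Let $\mathcal G$ be
the event that $A_i'$ is $(d-1)$-faithful for all $i\ge m_1$, and that
$\delta_{d-1}(A_i')\le C_{d-1}(k')^{r_{d-1}}$ for all $i<m_1$. It fails
with probability at most $\gamma+2^{-k-3}\le2^{-k-2}$. On $\mathcal G$,
Lemma~\ref{lem:horace} and the bound $\delta_d(A_0)\le1$ give, for every
$m$,
\[
\delta_d(A_m)\le D:=1+m_1C_{d-1}(k')^{r_{d-1}}=O_d(k^{r_d}).
\]

\paragraph{Proof of (b).}
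Set $t=D+2s+k+9+\lceil2\log(1/c)\rceil$, so that $m_1+t=O_d(k^{e_d})$. Let
$m_1+t\le m\le n$ and $B=A_{m_1}$. On $\mathcal G$, Lemma~\ref{lem:horace}
shows that $\Delta_d(A_m)\to\Delta_d(B)$ is injective. We show that this
map is also likely to be zero.

By Markov's inequality, $B$ fails to be typical with probability at most
$\gamma+\gamma/\beta$. Condition on a typical $B$ with $\delta_d(B)\le D$.
By symmetry, we may generate $A_m$ by choosing a random linear map
$L:\F_2^t\to V$ and then a random $m$-flat containing $B+L(\F_2^t)$. Fix
$P\in I_d(B)\setminus J_d(B)$, and apply Proposition~\ref{prop:sampling} to
the set of $(s+1)$-tuples supplied by Lemma~\ref{lem:extension}. The image
of $L$ contains such a tuple except with probability $16\cdot2^{2s+2-t}/c^2$.
If it does, then $P$ has no extension in $I_d(A_m)$, so its class is not in
the image of $\Delta_d(A_m)$. A union bound over fewer than $2^D$ nonzero
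classes shows that the map is zero except with probability $2^{-k-3}$.

Finally, $A_m$ is $(d-1)$-faithful except with probability $\gamma$. The
total probability of failure is at most
$2^{-k-2}+(\gamma+2^{-k-3})+2^{-k-3}+\gamma\le2^{-k}$.
\end{proof}

\subsection{Indistinguishability}

In the other direction, a sparse set that looks like a variety on large
flats is hard to test. The proof is in Appendix~\ref{app:simulation}.

\begin{prop}\label{prop:simulation}
There is an absolute constant $M_0$ such that the following holds. Let
$S\subseteq W=\F_2^\nu$ have density $\mu>0$, and let
$M\ge\max\{M_0,2\log(1/\mu)\}$ be an integer. Suppose that
\begin{itemize}
\item[(i)] $S$ is $\eps$-far from every $d$-variety, and
\item[(ii)] for a random affine map $\varphi:\F_2^M\to W$, the set
$\varphi^{-1}(S)$ is a $d$-variety with probability at least $0.9$.
\end{itemize}
Then for $n\ge\nu+10$, every tester for $\OR_d$ with distance parameter
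$\eps$ makes more than $M/(100\mu)$ queries.
\end{prop}

\section{Main results}

\subsection{Testing disjunction of linear functions}

The three-query test of~\cite{CSX} can have rejection probability
$O(\eps^2)$, so repeating it independently cannot give $O(1/\eps)$ queries.
We instead use all the triples in one random subspace.

\begin{theorem}\label{thm:linear}
The property $\ozz$ has a non-adaptive one-sided tester with $O(1/\eps)$
queries. For $\eps\le1/4$ and large $n$, every tester needs
$\Omega(1/\eps)$ queries.
\end{theorem}

\begin{proof}
Choose the least $m$ with $q=2^m-1\ge1+1440/\eps$, and a random linear map
$L:\F_2^m\to V$. Query $f(Lu)$ for all $u\ne0$. Reject iff some distinct
nonzero $u,v$ satisfy $f(Lu)=f(Lv)=0$ and $f(Lu+Lv)=1$. Functions in $\ozz$
are always accepted.

Let $f$ be $\eps$-far from $\ozz$, and put $S=f^{-1}(0)$ and $\mu=\mu(S)$.
Since the constant $1$ is in the class, $\mu\ge\eps$. Let
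$\rho=\Pr_{x,y}[x\in S,\ y\in S,\ x+y\notin S]$. We show that {\bf(1)}
$\rho\ge\eps\mu/32$, and {\bf(2)} the tester rejects with probability at
least $2/3$.

\paragraph{Proof of (1).}
Let $h(x)=\Pr_{y\in S}[x+y\notin S]=|S\triangle(S+x)|/(2|S|)$. Then
$h(x+x')\le h(x)+h(x')$, and $\E_{x\in S}h(x)=\rho/\mu^2$. We may assume
$\rho/\mu^2<1/32$, so that fewer than a quarter of the points of $S$ have
$h>1/8$.

The set $H=\{x:h(x)\le1/4\}$ is a subspace. Indeed, if $z\in H+H$, then
$h(z)\le1/2$, so at least half of the $y\in S$ have $y+z\in S$. For one of
them both $h(y)$ and $h(y+z)$ are at most $1/8$, whence $z\in H$.

Markov's inequality gives $\mu(S\setminus H)\le4\rho/\mu$. Each
$x\in H\setminus S$ is the sum of at least $3|S|/4$ ordered pairs from $S$,
so $\mu(H\setminus S)\le4\rho/(3\mu)$. Therefore $\eps\le16\rho/(3\mu)$.

\paragraph{Proof of (2).}
Let $X$ count the ordered pairs $(u,v)$ that cause rejection, so
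$\E X=q(q-1)\rho$. Pairs whose spans meet only in $0$ give independent
events. For a given pair, there are $6$ pairs with the same span, and at
most $9q$ pairs whose span meets it in exactly one nonzero point. A pair
$(u',v')$ of the latter kind has $u'$ or $v'$ outside $\spn(u,v)$, so given
$Lu$ and $Lv$ it causes rejection with probability at most $\mu$. Hence
$\operatorname{Var}X\le(6+9q\mu)\,\E X\le15q\mu\,\E X$, and
\[
\Pr[X=0]\le\frac{15\mu}{(q-1)\rho}\le\frac{480}{(q-1)\eps}\le\frac13.
\]

For the lower bound, let each value of $f$ be $0$ independently with
probability $2\eps$. The class has at most $2^{n^2}+1$ members, so by a
Chernoff bound $f$ is $\eps$-far from it with probability $1-o(1)$. A
tester making at most $1/(10\eps)$ queries sees only ones with probability
at least $0.8$, and hence accepts with probability at least
$0.8\cdot\frac23>\frac12$.
\end{proof}

\subsection{Testing disjunction of low-degree polynomials}

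\begin{theorem}\label{thm:upper}
For every $d\ge1$ and $0<\eps\le1/2$, the property $\OR_d$ has a
non-adaptive one-sided tester with
$O_d\big(\eps^{-1}\log^{d(2^{d-1}+1)}(1/\eps)\big)$ queries.
\end{theorem}

\begin{proof}
Let $k$ be the least positive integer with $2(k+1)^d2^{-k}\le\eps/2$. Then
$k=O_d(\log(1/\eps))$ and $8/\eps\le2^k\le8k^d/\eps$. Set
\[
M=C_d(k+5)^{2^{d-1}},\qquad m=M+3k+10,\qquad q=2^{k+2}\big((m+1)^d+4\big).
\]
The number $q$ satisfies the claimed bound.

The tester chooses a random affine map $\psi:\F_2^m\to V$ and $q$
independent uniform points of $\F_2^m$, and queries $f\circ\psi$ at these
points. It rejects iff some sampled point with value $1$ lies in the
closure $\cl_d$ of the sampled points with value $0$. This can be checked
by linear algebra. If $f\in\OR_d$, then $f\circ\psi\in\OR_d$, and the
tester accepts.

Let $f$ be $\eps$-far from $\OR_d$. Adding dummy variables does not change
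the tester's view, so we may assume $n\ge m$. Let $S=f^{-1}(0)$, let
$S'\subseteq S$ be the core from Proposition~\ref{prop:core}, and let
$Z=\cl_d(S')$. Since $\mu(S\setminus Z)\le\eps/2$ and $Z$ is a $d$-variety,
$\mu(Z\setminus S)\ge\eps/2$.

Write $L$ for the linear part of $\psi$. Let $\Gamma$ be the set of
$u\in\psi^{-1}(S')$ such that, for at least a quarter of all
$w\in(\F_2^m)^k$, the tuple $(Lw_1,\dots,Lw_k)$ certifies $\psi(u)$ in
$S'$. We show:
\begin{itemize}
\item[{\bf(1)}] With probability at least $0.98$, the closure of the
sampled zeros contains $\cl_d(\Gamma)$.
\item[{\bf(2)}] With probability at least $0.93$, the set
$\cl_d(\Gamma)\cap\psi^{-1}(Z\setminus S)$ has density at least $\eps/8$.
\end{itemize}
A set of density $\eps/8\ge2^{-k}$ is missed by the sample with probability
at most $e^{-16}$. So (1) and (2) imply that the tester rejects with
probability at least $0.9$.

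\paragraph{Proof of (1).}
Fix $\psi$. Suppose $P\in\Poly_d(\F_2^m)$ is nonzero at some $u\in\Gamma$.
For at least a quarter of all $w$, it is nonzero at some point
$u+\sum_it_iw_i\in\psi^{-1}(S')$ with $t\ne0$. Each such point is uniform,
so $P$ is nonzero on a subset of $\psi^{-1}(S')$ of density at least
$2^{-k-2}$. The probability that some such $P$ vanishes on all sampled
zeros is at most $2^{(m+1)^d}\exp(-q2^{-k-2})\le e^{-4}$.

\paragraph{Proof of (2).}
For fixed $u$, the map $L$ is independent of $\psi(u)$. Since $S'$ is a
core, Proposition~\ref{prop:sampling} gives
$\Pr[u\in\psi^{-1}(S')\setminus\Gamma]\le16\cdot2^{2k-m}$.

Let $B$ be a random $M$-flat of $\F_2^m$, independent of $\psi$. It meets
$\psi^{-1}(S')\setminus\Gamma$ with probability at most $2^{-k-6}$. The map
$\psi$ fails to be injective on $B$ with probability at most
$2^{M-n}\le2^{-k-6}$. Given injectivity, $\psi(B)$ is a random $M$-flat. As
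$S'$ is $(d,k+5)$-robust, Theorem~\ref{thm:restriction} shows that
$\psi(B)$ fails to be $d$-faithful for $S'$ with probability at most
$2^{-k-5}$.

Suppose none of these failures occurs. A polynomial of degree at most $d$
that vanishes on $\Gamma$ vanishes on $B\cap\psi^{-1}(S')$. On $B$ it
therefore equals $R\circ\psi$ for some $R\in\Poly_d(V)$ that vanishes on
$S'$, and hence on $Z$. Thus $B\cap\psi^{-1}(Z)\subseteq\cl_d(\Gamma)$.

A uniform point of $B$ is uniform in $\F_2^m$. So the expected density of
$\psi^{-1}(Z)\setminus\cl_d(\Gamma)$ is at most $2^{-k-4}\le\eps/128$, and
this density exceeds $\eps/8$ with probability at most $1/16$. By pairwise
independence, $\psi^{-1}(Z\setminus S)$ has density below $\eps/4$ with
probability at most $8/(\eps2^m)\le2^{-10}$. This proves (2).
\end{proof}

\subsection{A lower bound for testing disjunction of low-degree polynomials}

\begin{theorem}\label{thm:lower}
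Fix $d\ge2$ and let $a(d)=\max\{1,2^{\lfloor(d-10)/8\rfloor}\}$. For all
sufficiently small $\eps$, and all $n$ sufficiently large in terms of $d$
and $\eps$, every tester for $\OR_d$ makes
$\Omega_d\big(\eps^{-1}\log^{a(d)}(1/\eps)\big)$ queries. This includes
adaptive testers with two-sided error.
\end{theorem}

We give two constructions for use in Proposition~\ref{prop:simulation}. The
first gives one logarithm in every degree.

\begin{lemma}\label{lem:first}
For $d\ge2$ and large $K$, there is a set of density $2^{-K}$ satisfying
(i) and (ii) of Proposition~\ref{prop:simulation} with $\eps=2^{-K-2d}$ and
$M=2K$.
\end{lemma}

\begin{proof}
Take coordinates $y\in\F_2^d$ and a block $z_a\in\F_2^K$ for each
$a\in\F_2^d$. Let $S=\{(y,z):z_y=0\}$.

For (i), suppose $P=\sum_\alpha c_\alpha(y)z^\alpha$ has degree at most $d$
and vanishes on $S$. Then $c_\alpha(a)=0$ whenever $z^\alpha$ does not
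involve the block $z_a$. So $c_\alpha$ is nonzero on at most $|\alpha|$
points. But a nonzero polynomial of degree at most $d-|\alpha|$ on $\F_2^d$
is nonzero on at least $2^{|\alpha|}$ points. Hence $P=0$. It follows that
every nonzero polynomial of degree at most $d$ is nonzero on one of the
flats $\{y=a,\ z_a=0\}$, and thus on a subset of $S$ of density at least
$2^{-K-2d}$. Every proper $d$-variety omits such a subset, and the whole
space is at distance $1-2^{-K}$ from $S$.

For (ii), fix $a$. The coordinates of the blocks $z_{a'}$ with $a'\ne a$
pull back under $\varphi$ to at least $3K$ independent random affine
functions on $\F_2^M$. They span all affine functions except with
probability $2^{M+1-3K}$. For large $K$, this spanning holds for every $a$
with probability at least $0.9$. Consider then a point of the image of
$\varphi$ outside $S$, with $y=a$ and the $i$th coordinate of $z_a$ equal
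to $1$. There are linear forms $\lambda_{a'}$, with $\lambda_a$ the $i$th
coordinate, such that $\sum_{a'}\lambda_{a'}(z_{a'})=0$ on the image. The
polynomial
\[
\sum_{a'}\big(\one[y=a']+y_1\cdots y_d\big)\lambda_{a'}(z_{a'})
\]
has degree at most $d$ and equals $\lambda_y(z_y)$ on the image. There it
vanishes on $S$ and is $1$ at the chosen point.
\end{proof}

The second construction uses the following theorem.

\begin{theorem}[\cite{Raz}]\label{thm:razborov}
Let $N>r$. In variables $X_{ij}$ with $i\in[N]$ and $j\in[r]$, consider the
polynomials $1-\sum_jX_{ij}$, $X_{ij}X_{i'j}$ for $i\ne i'$,
$X_{ij}X_{ij'}$ for $j\ne j'$, and $X_{ij}^2-X_{ij}$. Over any field, every
polynomial calculus refutation of this system has degree at least $r/2+1$.
In particular, $1$ is not a sum of multiples of these polynomials in which
each summand has degree at most $r/2$.
\end{theorem}

For a tuple $p=(p_1,\dots,p_K)$ of functions, let $\langle p\rangle_D$ be
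the space of functions $\sum_ia_ip_i$ with $\deg a_i\le D$.

\begin{lemma}\label{lem:system}
Let $d\ge18$ and $\ell=\lfloor(d-2)/8\rfloor$. For large $K$ there is a
tuple $p=(p_1,\dots,p_K)$ of polynomials of degree at most $6$, whose
variables include $w_1,\dots,w_N$ with $N=\Theta_d(K^{2^{\ell-1}})$, such
that
\begin{itemize}
\item[{\bf(1)}] $w_i\in\langle p\rangle_{d-1}$ for every $i$;
\item[{\bf(2)}] the $p_i$ have no common zero;
\item[{\bf(3)}] $1\notin\langle p\rangle_{6(d-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r=12d$, $N_0=\lfloor\sqrt{K/2}\rfloor$, $N_j=N_{j-1}^2$, and
$N=N_\ell$. The variables are an $N\times r$ matrix $X$ and a vector $w$ of
length $N$. Let $X_j$ consist of the first $N_j$ rows of $X$, and let
$E_j=X_jX_j^{\top}+I$. Write $\vec E_j$ for the entries of $E_j$ listed as
a vector. For $j\ge1$ its length is $N_j^2=N_{j-1}^4$. Let $p$ consist of
the entries of
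\[
\vec E_0,\qquad (X_{j-1}^{\top})^{\otimes4}\vec E_j\quad(1\le j\le\ell),
\qquad X^{\top}w.
\]
These are $N_0^2+\ell r^4+r\le K$ polynomials of degree at most $6$. Pad
the list with zeros to length $K$.

\paragraph{Proof of (1).}
We claim that the entries of $E_j$ lie in $\langle p\rangle_{8j}$. This is
clear for $j=0$. For $j\ge1$, we have
\[
\vec E_j=X_{j-1}^{\otimes4}\Big((X_{j-1}^{\top})^{\otimes4}\vec E_j\Big)
+\Big((I+E_{j-1})^{\otimes4}+I\Big)\vec E_j.
\]
The entries of the first term lie in $\langle p\rangle_4$. Each entry of
the second is a combination of entries of $E_{j-1}$ with coefficients of
degree at most $8$. The claim follows by induction. Finally,
$w=X(X^{\top}w)+E_\ell w$ has entries in $\langle p\rangle_{8\ell+1}$, and
$8\ell+1\le d-1$.

\paragraph{Proof of (2).}
At a common zero the claim gives $XX^{\top}=I$, which is impossible since
$r<N$.

\paragraph{Proof of (3).}
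Set $w=0$. Each $p_i$ becomes a combination of entries of $E_\ell$ with
coefficients of degree at most $4$. As functions on the Boolean cube, these
entries are $1+\sum_jX_{ij}$ and $\sum_jX_{ij}X_{i'j}$ with $i\ne i'$, so
they are sums of polynomials from Theorem~\ref{thm:razborov}. If
$1\in\langle p\rangle_{6(d-1)}$, then as a function $1$ is a sum of
multiples of those polynomials, each of degree at most $6d=r/2$. Adding
multiples of the $X_{ij}^2-X_{ij}$ turns this into a formal identity
without raising the degree, which contradicts Theorem~\ref{thm:razborov}.
\end{proof}

\begin{lemma}\label{lem:second}
For $d\ge18$ and large $K$, there is a set of density $2^{-K}$ satisfying
(i) and (ii) of Proposition~\ref{prop:simulation} with $\eps=2^{-K-7d}$ and
$M=\Theta_d(K^{a(d)})$.
\end{lemma}

\begin{proof}
Take $p$ from Lemma~\ref{lem:system}, denote all its variables by $x$, and
let $M=N-5$. Add variables $u\in\F_2^K$ and $y\in\F_2^d$, and define
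\[
S=\{(x,u,y):u=y_1\cdots y_d\cdot p(x)\}.
\]
This set has density $2^{-K}$.

For (i), let $P$ have degree at most $d$ and vanish on $S$. Let $\kappa$ be
its coefficient of $y_1\cdots y_d$, and write $\one$ for the all-ones value
of $y$. For every $x$ we have $\sum_yP(x,0,y)=\kappa$, and $P(x,0,y)=0$
when $y\ne\one$. Thus $P(x,0,\one)=\kappa$. Also $P(x,p(x),\one)=0$, so
\[
\kappa=P(x,0,\one)+P(x,p(x),\one)\in\langle p\rangle_{6(d-1)}.
\]
Here the membership holds because only monomials involving some $u_i$
contribute to the sum. By Lemma~\ref{lem:system}(3), $\kappa=0$. Hence
every $d$-variety containing $S$ contains the flat $\{u=0,\ y=\one\}$. This
flat has density $2^{-K-d}$, and by Lemma~\ref{lem:system}(2) it is
disjoint from $S$.

If instead a $d$-variety does not contain $S$, one of its equations $P$ is
nonzero somewhere on $S$. For some fixed $y$, the function
$x\mapsto P(x,y_1\cdots y_d\cdot p(x),y)$ is then a nonzero polynomial of
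degree at most $6d$. So the variety omits at least a $2^{-7d}$ fraction of
$S$. In both cases the distance is at least $2^{-K-7d}$.

For (ii), the functions $w_i\circ\varphi$ span all affine functions on
$\F_2^M$ except with probability $2^{M+1-N}=1/16$. When they do, some sum
of the $w_i$ equals $1$ on the image of $\varphi$. By
Lemma~\ref{lem:system}(1), there are then $a_i(x)$ of degree at most $d-1$
with $\sum_ia_ip_i=1$ on the image. Consider the equations
\[
u_i\big(u_{i'}+p_{i'}(x)\big)=0\quad(i,i'\in[K]),\qquad
y_1\cdots y_d=\sum_ia_i(x)u_i.
\]
All have degree at most $d$. The first family says that $u=0$ or $u=p(x)$.
On the image, the last equation says that $y_1\cdots y_d$ is $0$ in the
first case and $1$ in the second. So these equations cut out
$\varphi^{-1}(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K$ be the largest integer with $2^{-K-7d}\ge\eps$. Use
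Lemma~\ref{lem:first} if $d<18$, where $a(d)=1$, and Lemma~\ref{lem:second}
otherwise. In both cases $M\ge\max\{M_0,2K\}$ for small $\eps$, and
$M=\Theta_d(K^{a(d)})$. Proposition~\ref{prop:simulation} gives the bound
$M2^K/100$.
\end{proof}

\begin{cor}\label{cor:canonical}
For $d\ge18$, small $\eps$ and large $n$, every canonical tester for
$\OR_d$ makes $2^{\Omega_d(\log^{a(d)}(1/\eps))}$ queries. Since
$a(d)\ge2$, this is super-polynomial in $Q_d(\eps)$.
\end{cor}

\begin{proof}
Take $S\subseteq W$ and $M$ from Lemma~\ref{lem:second}, with $K$ as in the
preceding proof. By averaging, there is $z_0\in W$ such that (ii) still
holds conditioned on $\varphi(0)=z_0$. Let $\pi:V\to W$ be a surjective
linear map, and let $f(x)=0$ iff $z_0+\pi x\in S$. Then $f$ is $\eps$-far
from $\OR_d$. Its restriction to a random linear subspace of dimension $M$,
and hence of any smaller dimension, lies in $\OR_d$ with probability at
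least $0.9-2^{M-n}$. A canonical tester must therefore read a subspace of
dimension greater than $M$.
\end{proof}

\section{Concluding remarks}

Disjunction costs nothing for linear functions, and a factor
$(\log(1/\eps))^{2^{\Theta(d)}}$ for polynomials of degree $d\ge2$. The
exact exponent remains open; for quadratics our bounds place it between $1$
and $6$. Proposition~\ref{prop:simulation} and the proof of
Theorem~\ref{thm:upper} tie it to the dimension needed in
Theorem~\ref{thm:restriction}, so sharpening that theorem is a natural next
step. It would also be interesting to know whether adaptivity changes the
exponent, and how the bounds depend on the field, since we have treated
only $\F_2$.

\appendix

\section{Proofs of Propositions~\ref{prop:sampling} and~\ref{prop:flat}}
\label{app:standard}

For Proposition~\ref{prop:sampling}, let $g=\one_{\mathcal R}-p$. Then
$\E(\theta-p)^2=\E_{w,w',L}[g(Lw)g(Lw')]$. If the $2s$ vectors in $w,w'$
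are linearly independent, the expectation over $L$ is zero. They are
dependent with probability at most $2^{2s-t}$, and $|g|\le1$. The claim
follows from Markov's inequality applied to $(\theta-p)^2$. \qed

\medskip
For Proposition~\ref{prop:flat}, let $\delta=\dist(F,\Poly_d(V))$. The main
theorem of~\cite{BKSSZ} gives an absolute constant $c_1>0$ such that, for a
random affine map $\varphi:\F_2^{d+1}\to V$,
\[
\Pr[\deg(F\circ\varphi)>d]\ge c_1\min\{2^d\delta,1\}.
\]
This probability can only increase with the dimension of the domain of
$\varphi$, which settles the case $\delta\ge2^{-d-2}$. Otherwise choose $j$
with $1/4<2^j\delta\le1/2$, so that $d+1\le j\le s$. By pairwise
independence, with probability at least $2^j\delta(1-2^j\delta)\ge1/8$, a
random affine map on $\F_2^j$ sends exactly one point to a place where $F$
differs from a fixed nearest polynomial. The composition with $F$ then has
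degree $j>d$. Take $c=\min\{c_1/4,1/8\}$. \qed

\section{Proof of Proposition~\ref{prop:core}}\label{app:core}

As long as some point of the current set is certified in it by fewer than
half of all tuples, delete one such point. Let $z_1,z_2,\dots$ be the
deleted points, and let $S_i$ be the set just before $z_i$ is deleted. The
final set $S'$ is a core.

Let $\varphi(t)=z+\sum_jt_jy_j$ be a random affine map on $\F_2^k$. Call
$t$ \emph{free} if $\varphi(t)=z_i$ for some $i$ and $y$ does not certify
$z_i$ in $S_i$. Since $\varphi(t)$ and $y$ are independent and uniform, the
expected number of free points is at least $2^{k-1}\mu(S\setminus S')$.

For each free $t$, with $\varphi(t)=z_i$, there is
$P_t\in\Poly_d(\F_2^k)$ that is $1$ at $t$ and vanishes at every $t'\ne t$
with $\varphi(t')\in S_i$. Order the free points by increasing $i$,
breaking ties arbitrarily. Then $P_t$ vanishes at all later free points, so
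the $P_t$ are linearly independent. Hence there are at most $(k+1)^d$ free
points, and the bound follows. \qed

\section{Proof of Proposition~\ref{prop:simulation}}\label{app:simulation}

Let $g=1-\one_S$. We run the tester on $g\circ\psi$ for two distributions
of affine maps $\psi:V\to W$.
\begin{itemize}
\item In the \emph{no} distribution, $\psi$ is uniform. It is surjective
with probability at least $1-2^{-10}$, and then $g\circ\psi$ is $\eps$-far
from $\OR_d$.
\item In the \emph{yes} distribution, $\psi=\varphi\circ\chi$ for
independent random affine maps $\chi:V\to\F_2^M$ and $\varphi:\F_2^M\to W$.
Then $g\circ\psi\in\OR_d$ with probability at least $0.9$.
\end{itemize}
A tester accepts these with probabilities differing by more than $1/4$. So
it suffices to show that for every deterministic decision tree $T$ of depth
$q\le M/(100\mu)$, the difference tends to $0$ as $M\to\infty$, uniformly
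in all other parameters. Write $T(\psi)\in\{0,1\}$ for the output of the
tree, and call a query $x$ a \emph{hit} if $\psi(x)\in S$.

\paragraph{Expanding the tree.}
Suppose we are given affinely independent points $x_1,\dots,x_t$, with
$t\ge0$, their values under $\psi$, and a tree $T'$ of depth at most $q'$.
The answers on the affine span of these points are determined, so remove
all such queries from $T'$. Follow the path on which no remaining query is
a hit. Let its queries be $x^{(1)},x^{(2)},\dots$, and let its output be
$b$. Let $T_i^+$ and $T_i^-$ be the subtrees following a hit and a miss at
$x^{(i)}$; both have depth at most $q'-i$. For every $\psi$ with the given
values, telescoping along the path gives
\[
T'(\psi)=b+\sum_i\sum_{z\in S}\one[\psi(x^{(i)})=z]\,
\big(T_i^+(\psi)-T_i^-(\psi)\big).
\]
Start with $T$ and $t=0$, and apply this identity recursively for
$D=\lfloor M/4\rfloor$ levels. This writes $T(\psi)$ as a sum of terms
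\[
\pm\,\one[\psi(x_1)=z_1,\dots,\psi(x_t)=z_t]\cdot G(\psi),
\qquad0\le t\le D,
\]
where the $x_i$ are affinely independent, $z\in S^t$, and $G$ takes values
in $\{0,1\}$ and is constant unless $t=D$. For fixed $z\in S^t$, a term is
specified by $t$ signs and $t$ positive integers with sum at most $q$. So
there are at most $2^t\binom qt\le(2q)^t/t!$ terms for each $z$.

\paragraph{Comparing the distributions.}
In the no distribution, the event in such a term has probability
$|W|^{-t}$. In the yes distribution it has probability
$\omega(z)=\Pr[\varphi(u_i)=z_i\text{ for all }i]$, where $u_1,\dots,u_t$
are independent and uniform in $\F_2^M$. This does not depend on the $x_i$.
Let $\mathcal D$ be the event that the $u_i$ are affinely dependent.
Conditioned on its complement, the $\varphi(u_i)$ are independent and
uniform. Therefore
\[
\sum_{z\in S^t}\big|\omega(z)-|W|^{-t}\big|\le
\mu^t\Pr[\mathcal D]+\Pr[\mathcal D\text{ and }\varphi(u_i)\in S\text{ for all }i].
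\]
Consider the set of indices $i$ for which $u_i$ lies in the affine span of
its predecessors. It equals a given $\Lambda\subseteq[t]$ with probability
at most $2^{(D-M)|\Lambda|}$, and the points with indices outside $\Lambda$
then have independent uniform images. So each of the two terms on the right
is at most
\[
\sum_{\Lambda\ne\emptyset}2^{(D-M)|\Lambda|}\mu^{t-|\Lambda|}\le\mu^t\eta,
\qquad\text{where }\eta=(1+2^{D-M}/\mu)^D-1.
\]
Since $1/\mu\le2^{M/2}$, we have $\eta=O(M2^{-M/4})$.

Put $\lambda=2q\mu\le M/50$. The terms with $t<D$ contribute at most
$2\eta\sum_t\lambda^t/t!\le2\eta e^{M/50}$ to the difference of the two
expectations. The terms with $t=D$ contribute at most
$(2+2\eta)\lambda^D/D!\le(2+2\eta)(e\lambda/D)^D$. Both bounds tend to $0$
as $M\to\infty$. \qed

\end{document}
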